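\documentclass[11pt]{amsart}
\usepackage{amsthm, amssymb, amsmath}

\newcommand{\cocf}{\ensuremath{co\mathcal{CF}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}

\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Cubical actions of co-context-free groups]{Cubical actions of groups with context-free co-word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{co-word problem} of a finitely generated group is the set of words in the generators that do not represent the identity. A group is called \cocf\ if this set is a context-free language. The central examples are the finitely generated subgroups of Thompson's group $V$, and these act properly on CAT(0) cubical complexes.

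We show that cubical actions can be extracted from the grammar alone. For every element $u$ of infinite order in a \cocf\ group $G$, there is an action of $G$ on a CAT(0) cubical complex in which $u$ is hyperbolic. Every infinite finitely generated subgroup of $G$ has unbounded orbits in one of these actions.

It follows that no infinite \cocf\ group has Kazhdan's property (T). It also follows that finitely generated abelian subgroups of \cocf\ groups are undistorted, and that all abelian subgroups are free abelian modulo torsion.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A finite symmetric generating set $S$ of a group $G$ divides the free monoid $S^{\ast}$ into two languages. The \emph{word problem} consists of the words that represent the identity, and the \emph{co-word problem} $\mathrm{CoWP}_{S}(G)$ consists of all the others. One would like to know what a simple description of either language says about the structure of $G$.

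For the word problem the answers are classical. It is regular precisely for finite groups \cite{Anisimov}, and context-free precisely for virtually free groups \cite{MullerSchupp, Dunwoody}. The argument of Muller and Schupp is geometric. A grammar triangulates every closed path in the Cayley graph by short chords, and this forces an infinite group to have more than one end.

The class \cocf\ of groups with context-free co-word problem, introduced by Holt, Rees, R\"{o}ver, and Thomas \cite{Holt}, is much larger. It is closed under direct products and under wreath products with virtually free top group \cite{Holt}. It contains Thompson's group $V$, by a theorem of Lehnert and Schweitzer \cite{Lehnert}, and many of Hughes's groups of local similarities, by a theorem of Farley \cite{FarleyCoCF}. Work on the class has been guided by the following conjecture of Lehnert, in the form given to it in \cite{BMN}.

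\begin{conjecture} \label{conjecture}
Every \cocf\ group embeds in $V$.
\end{conjecture}

A good deal is known about the subgroups of $V$. Farley \cite{FarleyHilbert} showed that $V$ acts properly on a CAT(0) cubical complex, so that it has no infinite subgroup with property (T), and Hughes \cite{Hughes} extended this to the groups defined by finite similarity structures. In $V$, elements of infinite order have roots of bounded degree only \cite{Higman}, cyclic subgroups are undistorted \cite{Centralizers}, and finitely generated torsion subgroups are finite \cite{Rover}. Hyde, Skipper, and Zaremsky \cite{HSZ} proved that the orbital graphs of finitely generated subgroups of $V$ are quasi-trees. Jaspars \cite{Jaspars} and Bodart, D'Angeli, Perego, and Rodaro \cite{BDPR} characterized these subgroups by means of context-free graphs, and the latter authors showed that Farley's examples are among them.

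All of these arguments begin with an action, on the Cantor set or on a graph. A grammar for the co-word problem does not come with one. The restrictions on general \cocf\ groups in \cite{Holt} and \cite{Period} are obtained instead by examining words of a few periodic shapes. They concern polycyclic groups, Baumslag--Solitar groups, and the orders of elements.

Our purpose is to construct actions from an arbitrary grammar.

\begin{main}
Let $G$ be a finitely generated group with context-free co-word problem.
\begin{enumerate}
\item For every $u \in G$ of infinite order there is a subgroup $H \leq G$ such that, as $n \to \infty$, the cosets $Hu^{n}$ and $Hu^{-n}$ tend to different ends of the Schreier graph $H \backslash G$. Consequently $G$ acts on a CAT(0) cubical complex in such a way that the combinatorial distance from a vertex to its image under $u^{n}$ grows linearly in $n$.
\item Every infinite finitely generated subgroup of $G$ has unbounded orbits in one of these actions.
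\end{enumerate}
\end{main}

Thus the first step of the Muller--Schupp theorem survives the passage to complements, provided that Cayley graphs are replaced by Schreier graphs. Recall that a finitely generated group has \emph{property FW} if none of its Schreier graphs has more than one end \cite{Corn}.

\begin{corollary} \label{cor:T}
A \cocf\ group with Kazhdan's property (T), or with property FW, is finite.
\end{corollary}

\begin{corollary} \label{cor:abelian}
Let $G$ be a \cocf\ group. For each $u \in G$ of infinite order there is a homomorphism $\varphi$ from the centralizer of $u$ to $\Z$ such that $\varphi(u) > 0$ and $|\varphi(g)|$ is at most a constant times the word length of $g$ in $G$. Hence:
\begin{enumerate}
\item every finitely generated abelian subgroup of $G$ is undistorted;
\item an element of infinite order is a $k$th power for only finitely many $k$;
\item the quotient of any abelian subgroup of $G$ by its torsion subgroup is free abelian;
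\item every infinite cyclic central subgroup of $G$ is a direct factor of a subgroup of finite index.
\end{enumerate}
\end{corollary}

The theorem of \cite{Holt} on Baumslag--Solitar groups is a special case of (1). Corollary \ref{cor:abelian} also excludes every group containing $\mathbb{Q}$ or $\Z[1/p]$, such as the lift of Thompson's group $T$ to the line \cite{BHM}.

We neither use nor decide Conjecture \ref{conjecture}. Our complex depends on $u$, and we do not prove that any of the actions is proper. In particular, we leave open whether every \cocf\ group has the Haagerup property.

As in \cite{MullerSchupp}, we regard a derivation as a triangulation of a path. The difficulty is that a variable now derives words with many different values in $G$. The ambiguity is measured by a submonoid of $G$, which need not be a subgroup and which depends on the word being derived. Part (1) of the main theorem rests on two facts.
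\begin{enumerate}
\item There is a \emph{finite} family $\mathcal{M}$ of submonoids, depending only on $u$ and the grammar, such that every closed path, suitably padded by powers of $u$, has a derivation whose ambiguity lies in a member of $\mathcal{M}$.
\item Modulo the units of such a monoid, the chords form a graph of bounded degree, and they cannot skip far along the axis of $u$. A closed path that climbs the axis must therefore come back past a finite set of cosets.
\end{enumerate}
The finiteness in (1) is essential, because it allows us to choose the closed path in (2) after the monoids are known.

Section \ref{section:background} fixes terminology. Section \ref{section:sets} introduces the sets that measure ambiguity. The two facts above are proved in Sections \ref{section:monoids} and \ref{section:cut}. Part (2) of the main theorem also requires an element of infinite order in each infinite \cocf\ group, and a random walk argument in Section \ref{section:torsion} supplies one. The main theorem and its corollaries are deduced in Section \ref{section:end}.

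%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background} \label{section:background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Grammars and Parses}

A context-free language not containing the empty word is generated by a grammar in \emph{Chomsky normal form}. This means that each rule has the form $A \to BC$ or $A \to s$, where $A$, $B$, $C$ are variables and $s$ is a letter. We may assume that every variable derives at least one word.

\begin{definition}
A \emph{parse} of a word is a derivation tree for it whose root may be labelled by any variable. We omit the terminal letters from the tree. Thus every node is labelled by a variable, and each node either has two children or is a leaf corresponding to one letter.

A path with $n$ edges in a Cayley graph has $n+1$ \emph{points}. Each point is located at a vertex, and different points may be located at the same vertex. A \emph{parse} of the path is a parse of the word that labels it. Each node \emph{covers} a subpath, and \emph{joins} the first point of this subpath to the last. Two nodes are either nested or cover no common edge.
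\end{definition}

\begin{definition}
A \emph{pump} in a parse consists of a node $\nu$ and a proper descendant $\nu'$ with the same label. Its \emph{spine} is the chain of nodes from $\nu$ to $\nu'$. Its \emph{left side} is the subpath from the first point of $\nu$ to the first point of $\nu'$. Its \emph{right side} is the subpath from the last point of $\nu'$ to the last point of $\nu$. One of the sides may be empty. A descendant of $\nu$ that covers a subpath of a side is a \emph{side node} on that side.
\end{definition}

\begin{lemma} \label{lemma:halving}
Suppose that some edges of a parsed path are marked, and that a node $\nu$ covers $m \geq 1$ marked edges. Then there is a descending chain of at least $1 + \log_{2} m$ nodes, beginning with $\nu$, that cover pairwise different positive numbers of marked edges.
\end{lemma}

\begin{proof}
Pass repeatedly to a child that covers at least half of the marked edges of its parent. The count starts at $m$, ends at $1$, and is at worst halved at each step.
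\end{proof}

\subsection{Commensurated Sets and Cubical Complexes} \label{sub:cubes}

Let $G$ be generated by a finite symmetric set $S$, and let $H \leq G$. The \emph{Schreier graph} $H \backslash G$ has an edge from $Hg$ to $Hgs$ for each $s \in S$. A subset $\Delta \subseteq H \backslash G$ is \emph{commensurated} if only finitely many edges leave it. In that case $|\Delta \sd \Delta g|$ is at most a constant times the word length of $g$.

The sets having finite symmetric difference with $\Delta$ are the vertices of a CAT(0) cubical complex, in which the combinatorial distance between $\Delta'$ and $\Delta''$ is $|\Delta' \sd \Delta''|$. The group $G$ acts on this complex by right multiplication; see \cite{Sageev, Corn}. By \cite{Haglund}, an automorphism with unbounded orbits translates a combinatorial geodesic of the cubical subdivision. Such an automorphism is called \emph{hyperbolic}.

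\subsection{Standing Assumptions}

The class \cocf\ does not depend on the choice of finite generating set, and it is closed under taking finitely generated subgroups \cite{Holt}.

\begin{convention}
From now on $G$ is an infinite \cocf\ group, $S$ is a finite symmetric generating set containing $1$, and $\pi \colon S^{\ast} \to G$ is evaluation. Paths are taken in the Cayley graph, whose edges lead from $g$ to $gs$.

We fix a grammar for $\mathrm{CoWP}_{S}(G)$ in Chomsky normal form, with $r$ variables and start variable $A_{0}$. For a variable $B$, let $X_{B} \subseteq G$ be the set of values of the words derived from $B$, and put
\[ L_{B} = \{ g \in G \mid gX_{B} = X_{B} \}, \qquad R_{B} = \{ g \in G \mid X_{B}g = X_{B} \}. \]
Note that $X_{A_{0}} = G - \{ 1 \}$.
\end{convention}

\begin{convention} \label{conv:u}
In Sections \ref{section:sets}--\ref{section:cut}, $u \in G$ is an element of infinite order, represented by a fixed word of length $\lambda$. Let $\Lambda \colon \Z \to G$ be the bi-infinite path that reads this word periodically, with $\Lambda(0) = 1$. Thus
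\[ \Lambda(h\lambda + j) = u^{h}\alpha_{j} \qquad (h \in \Z, \ 0 \leq j < \lambda) \]
for certain elements $\alpha_{j} \in G$. A \emph{run} is a finite path that follows $\Lambda$ monotonically, either upward or downward.
\end{convention}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Substitution Sets} \label{section:sets}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{definition}
Let $\nu$ be a node with label $B$ in a parse of a path. Suppose that its first and last points are located at $x$ and $y$. The \emph{substitution set} of $\nu$ is
\[ Z(\nu) = xX_{B}y^{-1}. \]
\end{definition}

This set records how the value of the whole word can change when the subword under $\nu$ is replaced by another word derived from $B$. Lemmas \ref{lemma:basic} and \ref{lemma:pump} do not involve $u$, and will be used again in Section \ref{section:torsion}.

\begin{lemma} \label{lemma:basic}
Let $\nu$, $B$, $x$, and $y$ be as above.
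\begin{enumerate}
\item $1 \in Z(\nu)$.
\item If $\nu$ has left child $\nu_{1}$ and right child $\nu_{2}$, then $Z(\nu_{1})Z(\nu_{2}) \subseteq Z(\nu)$. Hence $Z(\nu') \subseteq Z(\nu)$ for every descendant $\nu'$ of $\nu$.
\item The stabilizers of $Z(\nu)$ under left and right multiplication are $xL_{B}x^{-1}$ and $yR_{B}y^{-1}$. Both are contained in $Z(\nu)$.
\item If $B = A_{0}$, then $Z(\nu) = G - \{ xy^{-1} \}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) holds because $x^{-1}y \in X_{B}$. A rule $B \to B_{1}B_{2}$ gives $X_{B_{1}}X_{B_{2}} \subseteq X_{B}$, which is the first part of (2). The remaining assertions follow from (1) and the definitions.
\end{proof}

\begin{lemma} \label{lemma:pump}
Let $(\nu, \nu')$ be a pump with $Z(\nu) = Z(\nu') = Z$. (This is automatic if both sides are closed paths.) Then every node of the spine has substitution set $Z$. The substitution set of each left side node is contained in the monoid $\{ g \mid gZ \subseteq Z \}$, and that of each right side node is contained in $\{ g \mid Zg \subseteq Z \}$.
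\end{lemma}

\begin{proof}
Substitution sets decrease along the spine, so they are all equal to $Z$. If $\mu$ is the left child of a spine node and the spine continues through the right child, then $Z(\mu)Z \subseteq Z$ by Lemma \ref{lemma:basic}(2). Every left side node is such a $\mu$ or a descendant of one. The right side is similar.
\end{proof}

The groups of units of these two monoids are the two stabilizers of $Z$.

\begin{definition}
A submonoid $M$ of $G$ is \emph{$u$-free} if its group of units $M \cap M^{-1}$ meets $\langle u \rangle$ trivially.
\end{definition}

\begin{lemma} \label{lemma:rigid}
Let $M$ be $u$-free. Let $\nu$ and $\nu'$ be nodes with the same label and with substitution sets contained in $M$. Suppose that $\nu$ leads from $u^{h}\alpha$ to $u^{h+d}\beta$, and that $\nu'$ leads from $u^{h'}\alpha$ to $u^{h'+d'}\beta$, for some $\alpha, \beta \in G$. Then $d = d'$.
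\end{lemma}

\begin{proof}
Let $B$ be the label. The node $\nu'$ shows that $\alpha^{-1}u^{d'}\beta \in X_{B}$, so $u^{d'-d} \in Z(\nu) \subseteq M$. Symmetrically, $u^{d-d'} \in M$.
\end{proof}

\begin{definition}
Let $M$ be a submonoid of $G$ with group of units $K$. Two cosets in $K \backslash G$ are \emph{linked} (with respect to $M$) if they can be written, in some order, as $Kx$ and $Ky$, where $1 \in xX_{B}y^{-1} \subseteq M$ for some variable $B$.
\end{definition}

If $Z(\nu) \subseteq M$, then the two points joined by $\nu$ are located in linked cosets.

\begin{lemma} \label{lemma:degree}
Each coset is linked to at most $2r$ cosets.
\end{lemma}

\begin{proof}
Suppose that $(x,y)$ and $(x',y')$ satisfy the condition in the definition, with the same $B$. Since $x'^{-1}y'$ and $x^{-1}y$ lie in $X_{B}$, we have
\[ (xx'^{-1})(y'y^{-1}) \in M \qquad \text{and} \qquad (x'x^{-1})(yy'^{-1}) \in M. \]
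It follows that $xx'^{-1}$ is a unit if and only if $y'y^{-1}$ is a unit. So for each $B$, either of the cosets $Kx$, $Ky$ determines the other.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Finite Family of Monoids} \label{section:monoids}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{definition}
Let $Y$ be one of the finitely many sets $\alpha_{i}X_{B}\alpha_{j}^{-1}$, with $\alpha_{i}$ and $\alpha_{j}$ as in Convention \ref{conv:u}. Let $d$ be an integer with $u^{d} \in Y$, and let $M(Y,d)$ be the monoid generated by $Yu^{-d}$. The pair $(Y,d)$ is \emph{admissible} if $M(Y,d)$ is $u$-free and
\[ u^{e}M(Y,d)u^{-e} \subseteq M(Y,d) \]
for some $e \neq 0$. For each admissible pair we fix one such $e$, and form the increasing union
\[ \widehat{M}(Y,d) = \bigcup_{i \geq 0} u^{-ie}M(Y,d)u^{ie}. \]
We let $\mathcal{M}$ be the set of all conjugates of the monoids $\widehat{M}(Y,d)$ by powers of $u$.
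\end{definition}

\begin{lemma}
The set $\mathcal{M}$ is finite, and its members are $u$-free.
\end{lemma}

\begin{proof}
Suppose that $u^{d_{1}}, u^{d}, u^{d_{2}} \in Y$ with $d_{1} < d < d_{2}$. Then $M(Y,d)$ contains a negative and a positive power of $u$, so it is not $u$-free. Each $Y$ therefore belongs to at most two admissible pairs. The monoid $\widehat{M}(Y,d)$ is normalized by $u^{e}$, so it has finitely many conjugates under $\langle u \rangle$. It is $u$-free because it is an increasing union of $u$-free monoids.
\end{proof}

\begin{proposition} \label{prop:parse}
Let $\sigma$ be a non-empty closed path based at $1$. Then there are a monoid $M \in \mathcal{M}$, a path consisting of a run, then $\sigma$, then another run, and a parse of this path in which every substitution set is contained in $M$.
\end{proposition}

\begin{proof}
Put
\[ T = r(\lambda + |\sigma|)^{2}, \qquad \ell = 2^{9T}, \qquad n = 100T\ell. \]
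Let $w$ be the closed path at $1$ that does the following for $j = 1, 2, 3$ in turn: it runs up to $u^{jn}$, follows the translate $u^{jn}\sigma$, runs back down to $1$, and follows $\sigma$. We call the six runs the \emph{arms} of $w$.

We give each point a \emph{height} and a \emph{phase}. The point of a run at $\Lambda(h\lambda + j)$ has height $h$, and its phase is $j$. An interior point of a translate $u^{h}\sigma$ has height $h$, and its phase is the corresponding point of $\sigma$. In either case the point is located at $u^{h}\alpha$, where $\alpha$ depends only on the phase. The \emph{type} of a node consists of its label and the phases of the two points that it joins. There are at most $T$ types.

Consider the groups $\alpha L_{B}\alpha^{-1}$ and $\alpha R_{B}\alpha^{-1}$, where $B$ is a variable and $\alpha$ comes from a phase. There are finitely many, so we can choose $k \geq 1$ such that each of them either contains $u^{k}$ or meets $\langle u \rangle$ trivially. Let $\gamma$ be the run from $u^{-k}$ to $1$ followed by $w^{N}$, with $N$ large. Its label represents $u^{k} \neq 1$, so $\gamma$ has a parse with root $A_{0}$. By Lemma \ref{lemma:basic}, no substitution set in this parse contains $u^{-k}$. By Lemma \ref{lemma:basic}(3) and the choice of $k$, both stabilizers of every substitution set therefore meet $\langle u \rangle$ trivially.

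Colour each point of $w^{N}$ by its position modulo $|w|$, and give each remaining point of $\gamma$ a colour of its own. Mark the edges of $w^{N}$. If $N$ is large enough, the chain from Lemma \ref{lemma:halving} contains four nodes that agree in their label and in the colours of their first and last points. The highest and the lowest of the four form a pump. Each side of this pump goes around $w$ a whole number of times (possibly zero), and one side does so at least twice.

Both sides are closed, so Lemma \ref{lemma:pump} applies. Let $Z$ be the substitution set of the spine. The two monoids in that lemma are $u$-free.

\begin{sublemma} \label{sublemma}
Some side node of this pump covers at least $\ell$ edges of arms.
\end{sublemma}

\begin{proof}
Suppose not. List the nodes of the spine from the top down, and let $h_{i}$ and $h_{i}'$ be the heights of the first and last points of the $i$th node. Then
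\[ |h_{i+1} - h_{i}| + |h'_{i+1} - h'_{i}| \leq \ell. \]
On a non-empty side, the corresponding sequence stays in $[0,3n]$ and comes within $\ell$ of both $0$ and $3n$.

The subgroup
\[ Q = \{ (p,q) \in \Z^{2} \mid u^{p}Zu^{-q} = Z \} \]
meets both coordinate axes trivially. It therefore lies on a line $q = \theta p$ with $\theta \neq 0$. If the $i$th and $j$th nodes have the same type, then $(h_{i} - h_{j}, h'_{i} - h'_{j}) \in Q$, since both have substitution set $Z$. Hence $h'_{i} - \theta h_{i}$ takes at most $T$ values.

If one side were empty, the sequence for the other side would take at most $T$ values, and so would vary by at most $T\ell$. This is impossible, so both sides are non-empty.

Exchanging the two sequences if necessary, we assume that $|\theta| \leq 1$. Then $h'_{i} - \theta h_{i}$ changes by at most $\ell$ at each step, so it stays in an interval of length $T\ell$. Comparing the variations of the two sequences gives $3n - 2\ell \leq 3n|\theta| + T\ell$. So if $\epsilon$ is the sign of $\theta$, then $h'_{i} - \epsilon h_{i}$ stays in an interval of length $(2T+2)\ell$. Both sequences come within $\ell$ of both ends of $[0,3n]$, and $(2T+3)\ell \leq n/20$. We conclude that either
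\[ |h'_{i} - h_{i}| \leq n/20 \ \text{ for all } i, \qquad \text{or} \qquad |h'_{i} + h_{i} - 3n| \leq n/20 \ \text{ for all } i. \]

One of the sides goes around $w$ at least twice. Its sequence therefore has a stretch in which it rises from about $0$ to about $n$ and returns to about $0$. In the second case, the other sequence would fall from about $3n$ to about $2n$ and return to about $3n$. This cannot happen, since every descent of $w$, read in either direction, continues to height $0$.

In the first case, the two sequences pass through peaks of the same heights in the same order. But as we go down the spine, the first points move forward along $w$ and the last points move backward. The former meet the peaks in the cyclic order $n, 2n, 3n$, and the latter meet them in the opposite cyclic order. This is a contradiction.
\end{proof}

Let $\mu$ be a lowest side node covering at least $\ell$ edges of arms. It covers fewer than $2\ell < n$ such edges, so it covers no whole arm. Its subpath therefore lies in the union of three consecutive pieces: an arm, a translate of $\sigma$, and the next arm. We assign the two points where the pieces meet to the arms. By Lemma \ref{lemma:pump}, $Z(\mu)$ is contained in a $u$-free monoid $M'$.

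Mark the edges of arms, and apply Lemma \ref{lemma:halving} to $\mu$. We get a chain of more than $9T$ nodes. Two of them, $\mu_{1}$ above $\mu_{2}$, have the same type, have their first points in the same piece, and have their last points in the same piece. They form a pump. A side of this pump that lies in the translate of $\sigma$ is empty, because its ends have the same phase. So some side is a non-empty part of an arm, and its ends have different heights.

By Lemma \ref{lemma:rigid}, the height changes by the same amount $d$ across $\mu_{1}$ and across $\mu_{2}$. Thus there are integers $h$ and $e$ such that $\mu_{1}$ leads from height $h$ to height $h+d$, and $\mu_{2}$ leads from height $h+e$ to height $h+e+d$. By the previous paragraph, $e \neq 0$. Both sides are therefore non-empty parts of arms, and they run in opposite directions. It follows that they lie on different arms, and that $\mu_{2}$ covers a run, the whole translate of $\sigma$, and another run.

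Let $B$ be the common label, let $i$ and $j$ be the phases of the first and last points, and put $Y = \alpha_{i}X_{B}\alpha_{j}^{-1}$. Then $u^{d} \in Y$, and
\[ Z(\mu_{1}) = u^{h}(Yu^{-d})u^{-h}, \qquad Z(\mu_{2}) = u^{h+e}(Yu^{-d})u^{-h-e}. \]
Since $Z(\mu_{2}) \subseteq Z(\mu_{1}) \subseteq M'$, the pair $(Y,d)$ is admissible. So $Z(\mu_{2})$ is contained in a member of $\mathcal{M}$.

Finally, translate the path covered by $\mu_{2}$ by the power of $u$ that carries the translate of $\sigma$ back to $\sigma$. This takes runs to runs and conjugates all substitution sets by a power of $u$. The subtree at $\mu_{2}$ is the required parse.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Separating the Axis} \label{section:cut}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

If $K \cap \langle u \rangle = 1$, then each coset $Kg$ contains $\Lambda(\tau)$ for at most $\lambda$ values of $\tau$, one in each residue class modulo $\lambda$. We will use this observation repeatedly.

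\begin{proposition} \label{prop:cut}
There are a subgroup $K$ with $K \cap \langle u \rangle = 1$, a finite union $D$ of cosets $Kg$, and an integer $n_{0}$, such that for $n \geq n_{0}$ every path from $u^{n}$ to $u^{-n}$ meets $D$.
\end{proposition}

\begin{proof}
Write $\mathcal{M} = \{ M_{1}, \ldots, M_{s} \}$, and let $K_{t}$ be the group of units of $M_{t}$. Suppose that the statement fails for each of the groups $K_{t}$. We will construct a closed path $\sigma$ that violates Proposition \ref{prop:parse}. Put
\[ \kappa = r\lambda^{2}, \qquad c = 9\kappa 2^{\kappa}. \]

We first choose closed paths $z_{1}, \ldots, z_{s}$ at $1$, in this order. Suppose that $z_{1}, \ldots, z_{t-1}$ have been chosen. By Lemma \ref{lemma:degree}, there are only finitely many $\tau$ for which $K_{t}\Lambda(\tau)$ is linked, with respect to $M_{t}$, to a coset that meets one of these paths. Let $I_{t}$ be an interval of $c$ positive integers containing no such $\tau$. Let $F_{t}$ be the set of cosets that are linked to some $K_{t}\Lambda(\tau)$ with $\tau \in I_{t}$. Then $|F_{t}| \leq 2rc$, and $z_{1}, \ldots, z_{t-1}$ avoid the cosets in $F_{t}$.

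By our supposition, there are an integer $n_{t}$ with $n_{t}\lambda > \max I_{t}$ and a path $\rho_{t}$ from $u^{n_{t}}$ to $u^{-n_{t}}$ that avoids the cosets in $F_{t}$. Let $z_{t}$ consist of the run from $1$ up to $u^{n_{t}}$, the path $\rho_{t}$, and the run from $u^{-n_{t}}$ up to $1$.

Next choose $N_{s}, N_{s-1}, \ldots, N_{1}$, in this order, so that
\[ N_{t} > 4rc\lambda + \sum_{j > t} N_{j}|z_{j}|, \]
and let $\sigma = z_{1}^{N_{1}} \cdots z_{s}^{N_{s}}$. Proposition \ref{prop:parse} gives an index $t$ and a parse, of $\sigma$ with a run at each end, in which all substitution sets are contained in $M_{t}$. Write $N = N_{t}$.

If we delete the interiors of the $N$ copies of $\rho_{t}$ from $z_{t}^{N}$, we are left with $N+1$ disjoint upward runs, which we call \emph{strands}. Each strand but the last passes through $\Lambda(\tau)$ for every $\tau \in I_{t}$. Call these $cN$ points \emph{critical}. Lemma \ref{lemma:rigid} has the following consequence.
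\begin{quote}
$(\ast)$ There is a set of at most $\kappa$ integers that contains $\tau' - \tau$ whenever a node leads from the point $\Lambda(\tau)$ of a strand to the point $\Lambda(\tau')$ of the same or a later strand.
\end{quote}
Indeed, $\tau' - \tau$ is determined by the label of the node and the residues of $\tau$ and $\tau'$ modulo $\lambda$.

Call a point of a strand \emph{exposed} if some node joins it to a point outside that strand. We count the exposed critical points in two ways.

By $(\ast)$ and Lemma \ref{lemma:halving}, a node contained in a strand covers at most $2^{\kappa - 1}$ edges. The maximal nodes contained in a strand partition its edges. Both ends of such a maximal node are exposed: its parent has an end outside the strand, and the parent and the sibling join that end to the two ends of the node. So any $2^{\kappa}$ consecutive points of a strand include an exposed point, and there are at least $9\kappa N$ exposed critical points.

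For the upper bound, choose for each exposed critical point a node joining it to a \emph{target} outside its strand. Every target is located in a coset from $F_{t}$. So no target lies on a copy of $\rho_{t}$, or on a copy of $z_{j}$ with $j < t$. A target that is not on a strand must therefore lie on a copy of $z_{j}$ with $j > t$, or on one of the two outer runs. Each outer run has at most $\lambda |F_{t}| \leq 2rc\lambda$ points in the relevant cosets. By the choice of $N$, fewer than $N$ targets lie off the strands.

Form a simple graph whose vertices are the strands and the targets off the strands, two vertices being adjacent if a chosen node joins them. The graph has at most $2N$ vertices. These are disjoint intervals of the path, and nodes do not cross, so the graph is outerplanar. It therefore has at most $4N$ edges.

We claim that each edge accounts for at most $2\kappa$ exposed critical points. The nodes that join two given strands are nested. Since both strands run upward, distinct nested nodes have distinct values of $\tau' - \tau$. By $(\ast)$ there are at most $\kappa$ of them, and they have at most $2\kappa$ ends. A single target is joined to at most $2r\lambda \leq 2\kappa$ points of a given strand, by Lemma \ref{lemma:degree}. This proves the claim.

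So there are at most $8\kappa N$ exposed critical points, which contradicts the lower bound.
\end{proof}

The set $D$ separates the Cayley graph, but its image need not separate $K \backslash G$. As in the theory of relative ends \cite{KR}, we remedy this by passing to a subgroup of $K$.

\begin{proposition} \label{prop:commensurated}
There are a subgroup $H \leq G$ and a commensurated set $\Delta \subseteq H \backslash G$ such that $Hu^{n} \in \Delta$ and $Hu^{-n} \notin \Delta$ for all large $n$.
\end{proposition}

\begin{proof}
Take $K$ and $D$ from Proposition \ref{prop:cut}, and delete $D$ from the Cayley graph. The path $\Lambda$ meets $D$ finitely often, so its positive tail lies in one component $U$ of what remains. Its negative tail lies in a different component.

The group $K$ acts on the left, preserves $D$, and permutes the components. Let $H$ be the stabilizer of $U$ in $K$. Every edge leaving $U$ ends in $D$, and there are finitely many $K$-orbits of directed edges that end in $D$. If an element of $K$ carries one edge leaving $U$ to another, then it preserves $U$. So the edges leaving $U$ fall into finitely many $H$-orbits, and $\Delta = H \backslash U$ is commensurated. Since $U$ is $H$-invariant, $Hg \in \Delta$ if and only if $g \in U$.
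\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Elements of Infinite Order} \label{section:torsion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{random word} of length $n$ is one chosen uniformly from $S^{n}$. It defines a lazy symmetric random walk on every Schreier graph of $G$. A function of $n$ is \emph{negligible} if it is $O(n^{-d})$ for every $d$. We need two standard facts about these walks.

\begin{lemma} \label{lemma:walks}
Let $K$ be a subgroup of infinite index in $G$.
\begin{enumerate}
\item Suppose that the normalizer $N$ of $K$ has finite index, and that $N/K$ is not virtually nilpotent. Then the largest $n$-step transition probability on $K \backslash G$ is negligible.
\item Let $W \subseteq K \backslash G$ be finite. There is $c > 0$ such that, for all large $k$ and all $m \geq 10k$, the probability that a walk of $m$ steps visits $W$ during every interval of $k$ steps is at most $\exp(-cm/k^{2})$.
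\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $N/K$ acts freely on $K \backslash G$ with finitely many orbits. By Gromov's theorem \cite{Gromov}, the graph grows faster than any polynomial. Varopoulos's estimate for quasi-transitive graphs \cite[\S 14]{Woess} says that growth at least of order $n^{d}$ makes the transition probabilities uniformly $O(n^{-d/2})$.

(2) The graph is infinite and connected, so there is a path of length $k+1$ from $W$ to a vertex at distance $k+1$ from $W$. By Rayleigh's monotonicity principle \cite[Chapter 2]{LP}, the effective conductance between $W$ and the set of such vertices is at least $1/(k+1)$. So from some vertex of $W$, the walk avoids $W$ for the next $k$ steps with probability at least $1/((k+1)|S||W|)$. The walk can reach this vertex from any other vertex of $W$ in a bounded number of steps, with probability bounded below.

Thus each visit to $W$ is followed within $2k$ steps by such an avoidance, with probability at least a constant times $1/k$. A walk that visits $W$ during every interval of $k$ steps makes at least $\lfloor m/3k \rfloor$ successive trials of this kind, and fails in all of them.
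\end{proof}

For subgroups of $V$, the following statement is due to R\"{o}ver \cite{Rover}.

\begin{proposition} \label{prop:torsion}
Every infinite \cocf\ group has an element of infinite order.
\end{proposition}

\begin{proof}
Suppose that $G$ is an infinite torsion group. Call a variable $B$ \emph{thin} if $L_{B}$ and $R_{B}$ both have infinite index, and call a parse \emph{thin} if all of its labels are thin.

Let $G_{0}$ be a normal subgroup of finite index that is contained in each of the groups $L_{B}$, $R_{B}$ having finite index. If a word represents $g \in G_{0} - \{ 1 \}$, then every parse of it with root $A_{0}$ is thin. Indeed, draw the word from $1$ to $g$. By Lemma \ref{lemma:basic}, no substitution set contains $g^{-1}$, so none contains $G_{0}$.

The probability that a random word of length $n$ represents an element of $G_{0} - \{ 1 \}$ tends to $1/[G:G_{0}]$. We will reach a contradiction by proving the following claim: \emph{for each variable $A$, the probability that a random word of length $n$ has a thin parse with root $A$ is negligible.}

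Write $B \preceq A$ if $B$ occurs in a thin parse with root $A$. This relation is transitive. Call $A$ and $B$ \emph{equivalent} if $B \preceq A$ and $A \preceq B$. If a node $\nu$ and a descendant $\nu'$ have equivalent labels, then
\[ Z(\nu) \supseteq Z(\nu') \supseteq aZ(\nu)b \]
for some $a, b \in G$. We can iterate this inclusion, and $a$ and $b$ have finite order. Hence $Z(\nu) = Z(\nu')$.

We prove the claim by induction on $\preceq$, assuming it for the variables strictly below $A$. Let $w$ be a random word of length $n$, with $n$ large. Outside an event of negligible probability, no subword of $w$ of length at least $n^{1/3}$ has a thin parse whose root is strictly below $A$. Assume that this is so, and that $w$ has a thin parse with root $A$.

Descend from the root, always passing to a child that covers at least half of the edges of its parent. For each $j = 0, \ldots, r$, we meet a node whose number of edges lies in $(4^{-j}n/2, \, 4^{-j}n]$. Two of these nodes have the same label $B$, which must be equivalent to $A$. They form a pump with a side of length at least $4^{-r}n/2$. Let $p$ and $q$ be the words on the left and right sides. We assume that $p$ is the long one, the other case being symmetric.

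The substitution set is constant along the spine; call it $Z$. There are at most $r(n+1)^{4}$ choices for $B$ and the locations of $p$ and $q$ in $w$. It is therefore enough to show that each choice occurs with negligible probability. Let $N$ be the normalizer of $L_{B}$.

Suppose first that $N$ has finite index. We have $\pi(p)X_{B}\pi(q) = X_{B}$. Given $q$, this confines $\pi(p)$ to one coset of $L_{B}$. The words $p$ and $q$ are independent. The group $N/L_{B}$ is an infinite finitely generated torsion group, so it is not virtually nilpotent. By Lemma \ref{lemma:walks}(1), the probability is negligible.

Now suppose that $N$ has infinite index. Let $x$ be the vertex at which the left side begins, so that $K = xL_{B}x^{-1}$ is the left stabilizer of $Z$. Call a point of the left side \emph{good} if it is the first point of a spine node, or an end of a left side node whose label is equivalent to $A$. We claim that if a good point is located at $v$, then $v^{-1}Kv$ is one of the $2r$ groups $L_{C}$, $R_{C}$.

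For spine nodes, this is Lemma \ref{lemma:basic}(3). Let $\mu$ be a left side node whose label is equivalent to $A$. Then $Z(\mu) = Z$. A submonoid of a torsion group is a subgroup, so Lemma \ref{lemma:pump} gives $Z(\mu) \subseteq K$. Since also $K \subseteq Z$, we have $Z(\mu) = K$. Both stabilizers of $Z(\mu)$ are thus equal to $K$, and Lemma \ref{lemma:basic}(3) applies to both ends of $\mu$.

It follows that the cosets $Nx^{-1}v$ of the good points lie in a finite set $W \subseteq N \backslash G$ that depends only on $B$. Every edge of the left side is within $n^{1/3}$ of a good point. To see this, take the lowest node that covers the edge and has a label equivalent to $A$. Either this node is a leaf, or the edge lies under a child that covers fewer than $n^{1/3}$ edges and shares a good end with it.

So the walk on $N \backslash G$ defined by $p$ visits $W$ during every interval of $\lceil 3n^{1/3} \rceil$ steps. By Lemma \ref{lemma:walks}(2), the probability of this is negligible. The claim follows, and with it the proposition.
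\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Main Theorem} \label{section:end}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Main Theorem]
There is nothing to prove if $G$ is finite. Let $u$ have infinite order, and take $H$ and $\Delta$ from Proposition \ref{prop:commensurated}. Choose $n_{0}$ so that $Hu^{n} \in \Delta$ and $Hu^{-n} \notin \Delta$ for $n \geq n_{0}$. The orbit of $H$ under $\langle u \rangle$ cannot be periodic, so the cosets $Hu^{n}$ are distinct. Each of the sequences $(Hu^{n})$ and $(Hu^{-n})$ therefore tends to an end. The two ends are separated by the finitely many edges that leave $\Delta$.

If $n_{0} \leq j \leq n - n_{0}$, then $Hu^{j}$ lies in $\Delta$ but not in $\Delta u^{n}$. Hence
\[ |\Delta \sd \Delta u^{n}| \geq n - 2n_{0}. \]
The left side is the combinatorial distance from the vertex $\Delta$ to its image under $u^{n}$, in the complex of Subsection \ref{sub:cubes}. This proves (1).

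An infinite finitely generated subgroup of $G$ is a \cocf\ group. It contains an element of infinite order by Proposition \ref{prop:torsion}, so (2) follows from (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:T}]
Suppose that $G$ is infinite. By Proposition \ref{prop:torsion} and the main theorem, $G$ has a Schreier graph with more than one end, so it does not have property FW. With $H$ and $\Delta$ as above, the map $g \mapsto 1_{\Delta g} - 1_{\Delta}$ is a cocycle with values in $\ell^{2}(H \backslash G)$. Its squared norm is $|\Delta \sd \Delta g|$, which is unbounded. A group with property (T) has no unbounded cocycle with values in a unitary representation \cite[\S 2.12]{BHV}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:abelian}]
We use the transfer character of a commensurated set (see \cite{Corn}). Take $H$ and $\Delta$ from Proposition \ref{prop:commensurated}. Let $\Omega$ be the set of $\omega \in H \backslash G$ such that $\omega u^{n} \in \Delta$ and $\omega u^{-n} \notin \Delta$ for all large $n$. This is a non-empty union of infinite $\langle u \rangle$-orbits. There are finitely many of these orbits, because each meets $\Delta \sd \Delta u$. If $g$ commutes with $u$, then $\Omega g = \Omega$, since $\Delta \sd \Delta g$ is finite.

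Put $E = \Delta \cap \Omega$. For $g$ in the centralizer of $u$, define
\[ \varphi(g) = \sum_{\omega \in \Omega} \left( 1_{E}(\omega) - 1_{Eg}(\omega) \right). \]
The sum has at most $|\Delta \sd \Delta g|$ non-zero terms, which gives the bound on $|\varphi(g)|$. The identity
\[ 1_{E} - 1_{Egh} = (1_{E} - 1_{Eh}) + (1_{Eh} - 1_{Egh}) \]
shows that $\varphi$ is a homomorphism. For $g = u$ the sum telescopes to $1$ on each orbit in $\Omega$, so $\varphi(u) > 0$.

For (1), it suffices to consider a subgroup $J \cong \Z^{m}$. The homomorphisms attached to the non-trivial elements of $J$ are all defined on $J$, and they have no common kernel there. So $m$ of them combine to give an injective homomorphism $J \to \Z^{m}$. This map is Lipschitz for the word metric of $G$, and it is a quasi-isometric embedding for the word metric of $J$. Hence $J$ is undistorted.

For (2), a $k$th root of $u$ commutes with $u$, so $k$ divides $\varphi(u)$.

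For (3), the quotient is a countable abelian group whose elements are separated by homomorphisms to $\Z$. Each of its subgroups of finite rank therefore embeds in some $\Z^{m}$, and so is free abelian. By Pontryagin's criterion, a countable torsion-free abelian group with this property is free abelian.

For (4), if $u$ is central, then $\varphi$ is defined on all of $G$, and $\langle u \rangle \times \ker \varphi$ has finite index in $G$.
\end{proof}

\end{document}
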